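# WHEN CAN A CRITICAL ATTRACTIVE GROSS-PITAEVSKII CONDENSATE COLLAPSE TO A DELTA FUNCTION?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the attractive Gross-Pitaevskii equation with a paraboloidal trap and a nonlinearity of order $2n+1$, in the critical case $Dn=2$ with $D\ge2$. This includes the ordinary equation in the plane. We prove a two-time uncertainty inequality for the variance, for any particle number and without symmetry assumptions. It shows that a simple zero of the variance is never reached: the solution breaks down earlier, by a margin that is uniform in the data. Collapse of the whole density to a $\delta$-function is therefore possible only at a double zero, where exact self-similar solutions realise it. Without the trap, every zero-energy solution with finite, non-constant variance blows up in both time directions.

---

A Bose-Einstein condensate with negative scattering length collapses when it holds too many atoms [1], and part of the cloud is observed to survive [2]. It is natural to ask when the mean-field dynamics can carry *all* of the atoms to one point. In units $\hbar=2m=1$ the generalised Gross-Pitaevskii equation in a paraboloidal trap is

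$$i\psi_t+\Delta\psi-2\kappa|\psi|^{2n}\psi-\frac{\omega^2}{4}r^2\psi=0,\qquad x\in\mathbb R^D,\quad r=|x|.\tag{1}$$

We take $\kappa<0$, $Dn=2$ and $\omega\ge0$. For $\omega=0$, read $t$ in place of $\sin(\omega t)/\omega$. Solutions are continuous in time with values in $\{\psi\in H^1: r\psi\in L^2\}$. The local theory, Strichartz estimates and virial identities used below can be found in Ref. [3].

The particle number $\mathcal N=\int|\psi|^2$ is conserved, and the variance $U=\int r^2|\psi|^2$ obeys

$$U(t)=U_0\cos^2\omega t+J_0\frac{\sin2\omega t}{2\omega}+4E_{NLS}\frac{\sin^2\omega t}{\omega^2}.\tag{2}$$

Here $U_0=U(0)$, $J_0=U'(0)$, and $E_{NLS}$ is the initial value of $\int(|\nabla\psi|^2+\frac{2\kappa}{n+1}|\psi|^{2n+2})$. The discriminant

$$\mathcal I=J_0^2-16E_{NLS}U_0\tag{3}$$

does not depend on the origin of time. If $\mathcal I>0$, the zeros of Eq. (2) are simple and the solution cannot pass the first positive one, $t_*$. This is the classical virial argument [4]. Rybin, Varzugin, Lindberg, Timonen and Bullough [5] assumed that collapse occurs at a zero of $U$ and deduced that $|\psi|^2\to\mathcal N\delta(x)$. They proposed this as the typical outcome for $E_{NLS}\le0$, and they also exhibited exact self-similar collapse with $\mathcal I=0$.

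Their assumption has since been tested in restricted settings, mostly for $\omega=0$.

- Just above the ground-state particle number, and under a spectral property verified in low dimensions, Merle and Raphaël [6] showed that negative-energy collapse leaves a remainder. They also showed that zero-energy solutions other than solitons blow up in both time directions.
- At arbitrary particle number, Kwak and Kwon [7] showed that some mass concentrates below the scale $\sqrt{T-t}$ along a sequence of times, $T$ being the collapse time. For *radial* solutions they showed that all the collapsing mass does so. Up to a tail estimate, this excludes collapse at a simple zero for an individual radial solution.
- Zhang [8] proved that the density always converges to a regular part plus finitely many $\delta$-functions. This does not decide when the regular part can vanish.

These results leave open the possibility that several sharp peaks, bound together by a diffuse wave, fall to the origin along paths $|x|\sim\sqrt{t_*-t}$. We exclude this and obtain a bound that is uniform in the data.

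***Theorem.** Let $D\ge2$, $Dn=2$ and $\kappa<0$. For any $\mathcal N_0,\mathcal I_0>0$ there is $c=c(D,\kappa,\mathcal N_0,\mathcal I_0)>0$ such that every solution of Eq. (1) with $\mathcal N\le\mathcal N_0$ and $\mathcal I\ge\mathcal I_0$ satisfies*

$$U(t_1)\,U(t_2)\ \ge\ c\,\frac{\sin^2\omega(t_2-t_1)}{\omega^2}\tag{4}$$

*for all $t_1,t_2$ in its interval of existence.*

There are three consequences.

(i) If $\mathcal I>0$, and in particular if $E_{NLS}<0$, the solution breaks down at a time $T<t_*$, and $U(T)\ge c\sin^2(\omega T)/(\omega^2U_0)$.

(ii) If $\omega=0$, $E_{NLS}=0$ and $J_0\ne0$, then $U_0(U_0+J_0t)\ge ct^2$. Hence the solution blows up in both time directions.

(iii) If $|\psi|^2$ tends weakly to $\mathcal N\delta(x-x_0)$ as $t\to T<\infty$, then in the centre-of-mass frame $\mathcal I=0$ and $U=\mathrm{const}\cdot\sin^2\omega(T-t)/\omega^2$. This never happens when $E_{NLS}<0$.

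The first two are immediate from Eq. (4). The third is proved at the end.

We begin by removing the trap. Rescale $\psi$ so that $2\kappa=-1$, and put $p=2+4/D$. The lens transformation [5,9]

$$\psi(t,x)=(\cos\omega t)^{-D/2}e^{-i\omega r^2\tan(\omega t)/4}\,u\Big(\frac{\tan\omega t}{\omega},\frac{x}{\cos\omega t}\Big)$$

maps Eq. (1) to the nonlinear Schrödinger equation

$$iu_t+\Delta u+|u|^{4/D}u=0.\tag{5}$$

Since $\mathcal I>0$, we have $|t_2-t_1|<\pi/\omega$, and we place the time origin midway between $t_1$ and $t_2$. The transformation preserves $\mathcal N$ and $\mathcal I$. It turns $\omega^2U(t_1)U(t_2)/\sin^2\omega(t_2-t_1)$ into the same ratio with $\omega=0$. Translation and scaling then bring the two times to $0$ and $1$.

Next apply the pseudo-conformal map

$$u\mapsto q^{-D/2}e^{i\dot qr^2/4q}\,u\big(t/(\alpha q),\,x/q\big),\qquad q=\alpha(1-t)+t/\alpha .$$

It preserves $\mathcal N$ and $\mathcal I$, and multiplies $U(0)$ and $U(1)$ by $\alpha^2$ and $\alpha^{-2}$ respectively. If the Theorem were false, we would thus obtain solutions $u_k$ with

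$$U_k=\epsilon_k+\lambda_kt(1-t),\qquad\epsilon_k\to0,\qquad \mathcal I_0\le\lambda_k^2+4\lambda_k\epsilon_k\le16\,U_k(1/2)^2 .$$

It therefore suffices to prove the following.

**(∗)** *If $u_k$ solve Eq. (5) on $[0,1]$, with $\int|u_k|^2\le M$ and $U_k(0)+U_k(1)\to0$, then $U_k(1/2)\to0$.*

We shall show that the limiting density consists of point masses and a regular wave, and that the wave lies in the convex hull of the point masses. The main step is that a vertex of this hull cannot hold the wave, so the wave vanishes. Finally, point masses that have left the origin cannot return to it. Constants $C$ depend on $D$ and $M$ unless stated otherwise.

Our basic tool is a virial estimate on a moving slab. Let $e$ be a unit vector and $z(t)$ a $C^2$ function. Write

$$\rho=|u|^2,\qquad s=e\cdot x-z(t),\qquad \mathsf D=e\cdot\nabla-\tfrac i2\dot z .$$

For a weight $g(s)$ the virial identity reads

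$$\frac{d^2}{dt^2}\int g\rho=\int\Big[g''\Big(4|\mathsf Du|^2-\frac{4}{D+2}|u|^p\Big)-g''''\rho-\ddot z\,g'\rho\Big].\tag{6}$$

Let $f_\delta(s)$ be the multiple of $(1-s^2/\delta^2)_+^4$ with unit integral. Let $a_\delta$ satisfy $a_\delta''=f_\delta$, with $a_\delta=0$ for $s\le-\delta$ and $a_\delta=s$ for $s\ge\delta$. Set

$$m(t)=\int_{|s|<\delta}\rho,\qquad K(t)=\int f_\delta|\mathsf Du|^2,\qquad N(t)=\int f_\delta|u|^p .$$

The next estimate adapts the time-subdivision device of Zhang [8] and Liu [10]. We need it for moving slabs, and with a right-hand side linear in $m$.

**(A)** *There is $\epsilon_0(D)\in(0,1)$ such that, if $m\le\eta\le\epsilon_0$ on an interval $J$, then*

$$\int_JN\le C\eta^{2/D}\Big[\int_J(K+\delta^{-3}m)+\delta^{-1}\eta\,\mathbf 1_{|J|<\delta^2}\Big].\tag{7}$$

To prove this, take an $s$-interval of half-width $d$ whose threefold enlargement lies in $(-\delta,\delta)$, and a time window $W$ with $|W|\le d^2$. Scale to $d=1$. Let $N^*,K^*,M^*$ be the integrals of $|u|^p,|\mathsf Du|^2,\rho$ over $W$ and the enlarged slab. Let $\chi(s)$ equal one on the smaller slab and vanish outside the larger. Put $q=\min(\eta,K^*+M^*)$ if $|W|=1$, and $q=\eta$ otherwise.

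Since $\frac{d}{dt}\|\chi u\|_2^2=4\int\chi\chi'\,\mathrm{Im}\,\bar u\,\mathsf Du$, we have $\sup_W\|\chi u\|_2^2\le Cq$. Also $M^*\le q$, and

$$(i\partial_t+\Delta)(\chi u)=-|u|^{4/D}\chi u+2\chi'\mathsf Du+\chi''u .$$

Cut $W$ into at most $C(1+N^*+K^*/q)$ pieces, each contributing at most a small fixed constant to $N^*$ and at most $q$ to $K^*$. On each piece the Strichartz estimate gives $\|\chi u\|_{L^p_{t,x}}\le Cq^{1/2}$. Summing over the pieces,

$$\iint|\chi u|^p\le Cq^{1+2/D}(1+N^*+K^*/q)\le C\eta^{2/D}(N^*+K^*+q).$$

Now undo the scaling. If $|J|\ge d^2$, cover $J$ by windows of length $d^2$ with overlap at most two; otherwise take $W=J$. Cover $(-\delta,\delta)$ by a Whitney family of $s$-intervals, with $d$ comparable to the distance to the endpoints and with bounded overlap of the enlargements. On each enlargement $f_\delta$ is comparable to $d^4/\delta^5$. Multiply by this number and sum. For small $\epsilon_0$ the terms $N^*$ are absorbed, which gives Eq. (7).

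For constant $z$ let $A(t)=A(t,z)=\int a_\delta(e\cdot x-z)\rho\ge0$. Decrease $\epsilon_0$ if necessary. If $m\le\eta\le\epsilon_0$ on $[t_1,t_2]$, Eqs. (6) and (7) give

$$\int_{t_1}^{t_2}(K+N)\le A'(t_2)-A'(t_1)+C\eta\big[\delta^{-1}+\delta^{-3}(t_2-t_1)\big].\tag{8}$$

Suppose $t_2-t_1\le1$ and put $B=C\eta(\delta^{-1}+\delta^{-3})$. Then $A'$ cannot decrease by more than $B$. A bar will denote the linear interpolant between $t_1$ and $t_2$. Comparison of average slopes gives

$$A(t)\le\bar A(t)+B\,\frac{(t-t_1)(t_2-t)}{t_2-t_1}.\tag{9}$$

Likewise $A'(t_2-\tau)\le A(t_2)/\tau+B$ and $A'(t_1+\tau)\ge-A(t_1)/\tau-B$, so

$$\int_{t_1+\tau}^{t_2-\tau}(K+N)\le\frac{A(t_1)+A(t_2)}{\tau}+3B.\tag{10}$$

A weaker form of Eq. (9) holds with no smallness assumption.

**(B)** *For any $e$, $z_*$ and $\delta>0$, the function $G(t)=\int(e\cdot x-z_*)_+\rho$ satisfies*

$$G(t)\le\bar G(t)+C\delta^{-3}(t-t_1)(t_2-t)+C\delta .\tag{11}$$

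Put $\Lambda=\epsilon_0/(64\delta)$ and $\sigma=\epsilon_0\delta/4$, and consider on $[t_1,t_2]\times\mathbb R$

$$\Psi(t,z)=A(t,z)-\Lambda(z-z_*)^2-\bar G(t)-C_1\delta^{-3}(t-t_1)(t_2-t).$$

Since $s_+\le a_\delta\le s_++\delta$, it suffices to show $\max\Psi\le C\delta$. At $t_1$ and $t_2$ we have $\Psi\le M\delta+M^2/(4\Lambda)\le C\delta$.

Suppose the maximum is attained at $(t_0,z_0)$ with $t_0$ interior, and let $\phi(t)=\Psi(t,z_0)-\max\Psi$. Then $\phi(t_0)=\phi'(t_0)=0$. Whenever $\phi(t)\ge-\sigma$, the slab centred at $z_0$ satisfies

$$\delta\,m(t)\le A(t,z_0+4\delta)+A(t,z_0-4\delta)-2A(t,z_0)\le2\sigma+32\Lambda\delta^2=\epsilon_0\delta .$$

So Eq. (8) applies for as long as $\phi\ge-\sigma$. For large $C_1$ it gives

$$\phi(t_0+h)\ge\tfrac12C_1\delta^{-3}h^2-C\delta^{-1}h\ge-\frac{C^2\delta}{2C_1}>-\sigma .$$

The condition thus persists up to $t_2$. Hence $\max\Psi\le\Psi(t_2,z_0)+\sigma\le C\delta$, which proves (B).

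We now turn to the sequence in (∗) and first control its tails. By Eq. (11) with $\delta=1$, $\int|x|\rho_k\le C$ on $[0,1]$. For large $L$ the slab with $\delta=L$ and $z=2L$ therefore has mass at most $C/L$, and $B\le C/L^2$. For large $R$ put

$$g_R(s)=\sum_{L=R,2R,4R,\dots}L\,a_L(s-2L).$$

This weight vanishes for $s\le R$, is at most $Cs^2$, and is at least $s^2/16$ for $s\ge4R$. Moreover $g_R''\ge1/C$ for $s\ge2R$. Multiplying Eqs. (9) and (10) by $L$ and summing, we find

$$\int_{e\cdot x>4R}(e\cdot x)^2\rho_k(t)\le C[U_k(0)+U_k(1)]+\frac{C\,t(1-t)}{R},\tag{12}$$

$$\int_\tau^{1-\tau}\!\!\int_{e\cdot x>2R}\big(|e\cdot\nabla u_k|^2+|u_k|^p\big)\le\frac C\tau[U_k(0)+U_k(1)]+\frac CR .\tag{13}$$

In particular $U_k$ is bounded, and no variance escapes to infinity as $k\to\infty$.

Applying Eq. (11) on $[t,1]$ and on $[0,t']$, where $t<t'$, shows that the functions $G$ are equicontinuous on compact subsets of $(0,1)$. As $e$ and $z_*$ vary, these functions determine a measure, by the Cramér-Wold theorem. Along a subsequence, therefore, $\rho_k(t)$ converges weakly, locally uniformly in $t\in(0,1)$, to a weakly continuous family of measures $\mu_t$. By Eq. (12), statement (∗) follows once every such limit has $\mu_{1/2}$ supported at the origin.

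The set

$$\mathcal A=\{(t,x):\mu_t(\{x\})\ge\epsilon_0\}$$

is closed and has finite time slices. Let $(t_0,x_0)\notin\mathcal A$. By Fubini's theorem, almost every hyperplane through $x_0$ has $\mu_{t_0}$-mass equal to $\mu_{t_0}(\{x_0\})$. Thin slabs about $D$ independent such hyperplanes then have $\rho_k$-mass below $\epsilon_0$, for large $k$ and $t$ near $t_0$. By Eq. (10), $\nabla u_k$ is bounded in $L^2$ and $u_k$ is bounded in $L^p$ near $(t_0,x_0)$.

The Aubin-Lions lemma now gives a subsequence converging in $L^2_{loc}$ off $\mathcal A$ to some $u\in L^\infty_tL^2_x$. Off $\mathcal A$ we have $\mu_t\,dt=|u|^2dx\,dt$, and $u$ is *regular* there. By this we mean that $u\in L^p_{loc}$, $\nabla u\in L^2_{loc}$, and Eq. (5) holds in distributions.

To locate the support of $u$ we use the Carleman inequality of Ionescu and Kenig [11, Theorem 2.1]. Let $\varphi$ be smooth and concave, equal to $s$ for $s\le1$ and constant for $s\ge2$. Put $\varpi=\exp(\beta\lambda\varphi(x_1/\lambda))$. Suppose $w\in C(J;L^2)$ vanishes at both ends of a compact interval $J$, and $(i\partial_t+\Delta)w=F_1+F_2$ with $F_1\in L^{p'}_{t,x}$ and $F_2\in L^1_tL^2_x$. Then, for $\beta\ge0$ and $\lambda$ large in terms of $\beta$ and $J$,

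$$\|\varpi w\|_{L^p_{t,x}}\le C_D\big(\|\varpi F_1\|_{L^{p'}_{t,x}}+\|\varpi F_2\|_{L^1_tL^2_x}\big).\tag{14}$$

**(C)** *Let $(i\partial_t+\Delta+V)w=0$ on $J\times\{x_1>b\}$, with $w\in L^\infty_tL^2_x\cap L^p$ and $\partial_1w\in L^2$ there. Suppose that $w(t)\to0$ in $L^2$ at both ends of $J$, and that $V$ has $L^{(D+2)/2}$ norm at most $1/(2C_D)$ on the support of $w$. Then $w=0$.*

Indeed, let $\chi(x_1)$ rise from $0$ to $1$ inside $(b,b+\epsilon)$. By the Strichartz estimates $\chi w$ is continuous in $L^2$. Apply Eq. (14) with $F_1=-V\chi w$ and $F_2=2\chi'\partial_1w+\chi''w$. The weight is bounded, so $F_1$ can be absorbed. Letting $\lambda\to\infty$ gives $\|e^{\beta x_1}\chi w\|_p\le C_\epsilon e^{\beta(b+\epsilon)}$. Now let $\beta\to\infty$ and then $\epsilon\to0$.

By Eqs. (12) and (13), statement (C) applies to $u$ in every half-space $e\cdot x>4R$ once $R$ is large. So all the $\mu_t$ are supported in the ball $|x|\le4R$. Let $\mathcal R$ be the closed space-time support of $u$, and $\mathcal R_t$ its time slices.

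**(D)** *Suppose that, on an open time interval, $u$ is regular outside a closed set $\mathcal Z$ with finite slices. Then $\mathcal R_t$ lies in the convex hull of $\mathcal Z_t\cap\mathcal R_t$.*

Suppose not. After a rotation there are $t_0$ and $b$ such that $\mathcal R_{t_0}$ meets $\{x_1>b\}$, while $\mathcal Z\cap\mathcal R$ misses $\{x_1\ge b,\ |t-t_0|\le\tau\}$ for some $\tau>0$. Choose $\Lambda>0$ with $b+\Lambda\tau^2>4R$. Let $h>b$ be the maximum of $x_1-\Lambda(t-t_0)^2$ on this part of $\mathcal R$. For $b<h'<h$ put $\gamma(t)=h'+\Lambda(t-t_0)^2$ and

$$w(t,y)=\exp\Big(-\frac i2\dot\gamma y_1-\frac i4\int^t\dot\gamma^2\Big)\,u(t,y_1+\gamma,y_2,\dots,y_D).$$

In $y_1>0$ this function solves $(i\partial_t+\Delta+V)w=0$ with $V=|w|^{4/D}-\Lambda y_1$. It vanishes for $t$ near $t_0\pm\tau$, and its support lies in a bounded layer $y_1\le h-h'$. For $h'$ close to $h$, statement (C) gives $w=0$ in $y_1>0$. This contradicts the definition of $h$.

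We next choose times at which the point masses are well behaved. The function $S(t)=\sum_x\mu_t(\{x\})^2$ is the $\mu_t\otimes\mu_t$-measure of the diagonal, so it is upper semicontinuous. By Baire's theorem its points of continuity are dense. Let $t_0$ be one of them.

Take an atom of $\mu_{t_0}$ of mass $m_0\ge\epsilon_0$ and a small open ball $O$ about it. The part of $S$ coming from outside $O$ is upper semicontinuous, so the part from inside is lower semicontinuous at $t_0$. Therefore

$$\liminf_{t\to t_0}\ \max_{x\in O}\mu_t(\{x\})\ge m_0^2/\mu_{t_0}(\bar O),$$

and the right-hand side tends to $m_0$ as $O$ shrinks. For $t$ near $t_0$ there is thus a unique nearby atom $\xi(t)$ carrying almost all the local mass, and its mass tends to $m_0$ as $t\to t_0$. The curve $\xi$ has a closed graph and so is continuous. Near $t_0$ the set $\mathcal A$ is contained in finitely many disjoint curves $\xi_\nu$ of this kind. The support of $\mu_t$ is contained in $\mathcal R_t\cup\{\xi_\nu(t)\}$.

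We come to the main step. For a unit vector $e_0$ and $\ell\ge1$ define

$$\Gamma=\{y:|y|\le\ell\,e_0\cdot y\},\qquad\Omega=\{y:0.9<e_0\cdot y<2.1,\ |y|<3\ell\}.$$

Let $\Omega_0\subset\Omega$ be a ball of radius $0.05$ centred at a point with $e_0\cdot y=1$ and $|y|=2.5\ell$. Its distance from $\Gamma$ is at least $0.7$. Such a ball exists because $D\ge2$.

**(E)** *For each $\epsilon>0$ there are $\eta_1>0$ and $C_\epsilon$ such that any solution $w$ of Eq. (5) on $[0,1]$ with $\sup_t\int_\Omega|w|^2\le\eta_1$ satisfies*

$$\int_0^1\!\!\int_\Omega|w|^2\le\epsilon\int_0^1\!\!\int_\Omega|\nabla w|^2+C_\epsilon\int_0^1\!\!\int_{\Omega_0}|w|^2 .\tag{15}$$

Otherwise there is a violating sequence with $\eta_1\to0$ and $C_\epsilon\to\infty$. Normalised in $L^2((0,1)\times\Omega)$, it is bounded in $L^2_tH^1(\Omega)$ and tends to zero on $\Omega_0$. Its nonlinear term tends to zero in $L^2_tL^1(\Omega)$, because

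$$\||w|^{1+4/D}\|_{L^1(\Omega)}\le C\|w\|_{L^2(\Omega)}^{4/D}\|w\|_{H^1(\Omega)} .$$

By the Aubin-Lions lemma a subsequence converges to a nonzero solution of the free Schrödinger equation that vanishes on $(0,1)\times\Omega_0$. But a solution of a constant-coefficient equation in a convex open set vanishes if it vanishes on a convex open subset met by every characteristic hyperplane that meets the larger set [12, Theorem 8.6.8]. Here those hyperplanes are $t=\mathrm{const}$, so we have a contradiction.

**(F)** *Let $\xi$ be one of the curves $\xi_\nu$. If $\mathcal R_t\subset\xi(t)+\Gamma$ for $t$ near $t_0$, then $u$ is regular near $(t_0,\xi(t_0))$.*

Choose independent unit vectors $e_1,\dots,e_D$ with $|e_j-e_0|\le1/(20\ell)$. We require that the hyperplanes through $\xi(t_0)$ normal to them carry no $\mu_{t_0}$-mass except the atom $m_0$. On $\Gamma$, $e_j\cdot y$ differs from $e_0\cdot y$ by at most five per cent. Constants $C$ may now also depend on $\ell$ and the $e_j$.

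Given a small $\eta$, choose $r_0>0$ and a compact interval $I$ about $t_0$ such that the following hold for $t$ in a neighbourhood of $I$:

- $|\xi(t)-\xi(t_0)|\le r_0/10$, and the atom at $\xi(t)$ has mass within $\eta$ of $m_0$.
- Each slab $|e_j\cdot(x-\xi(t))|\le8r_0$ contains no other curve. Its remaining mass is at most $\eta$ and lies in $\xi(t)+\Gamma$.

The slab $-5r_0\le e_j\cdot(x-\xi(t_0))\le-r_0$ then carries no mass in the limit. We call it the *rear slab*.

Fix a smooth $\theta(t)\in[0,1]$ supported in $I$, equal to one on an interval $I'$ about $t_0$, and having intervals as superlevel sets. Write $\langle F\rangle=\int\theta F\,dt$. An inequality valid on all intervals $J$ with $I'\subset J\subset I$ also holds for these averages, by integration over the levels of $\theta$.

Let $\delta\le\delta_0$ be dyadic, where $\delta_0\le r_0/10$ and $\delta_0^2\le|I'|$. Constants $C'$ may depend on $\eta,r_0,\theta$, but not on $\delta$ or $k$. The symbol $o(1)$ refers to $k\to\infty$ at fixed $\delta$. Our aim is to bound

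$$X_\delta=\delta^{-3}\langle\mu_t(T_\delta)\rangle,\qquad T_\delta=\xi(t)+\{y\in\Gamma:\delta\le e_0\cdot y\le2\delta\}.$$

Since $\xi$ is only known to be continuous, we first replace it by a smoother path. Let $g(s)=\zeta(s/r_0)\,a_\delta(-s)$, where $\zeta$ is smooth, equal to $1$ on $[-2,\infty)$ and to $0$ on $(-\infty,-3]$. Put

$$\Phi_j(t,z)=\int g(e_j\cdot x-z)\rho_k .$$

For $1.2\delta\le z-e_j\cdot\xi\le1.8\delta$ and large $k$,

$$\Phi_j=m_0(z-e_j\cdot\xi)+O(\eta\delta),\qquad\epsilon_0/4\le\partial_z\Phi_j\le C .$$

So the equation $\Phi_j=\frac32m_0\delta$ defines a $C^2$ function $z_j(t)$ on $I$. Define the vector $Z(t)$ by $e_j\cdot Z=z_j-\frac32\delta$. For small $\eta$,

$$|Z-\xi|\le C\eta\delta\le\delta/100 .$$

Let $m_j,K_j,N_j$ be the quantities in (A) for $u_k$, $e_j$ and $z_j$. Then $m_j\le2\eta$ for large $k$. Since $\Phi_j(t,z_j(t))$ is constant, Eq. (6) becomes

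$$(\partial_z\Phi_j)\,\ddot z_j=-4K_j+H_j,\tag{16}$$

where $|H_j|\le N_j+C\delta^{-3}m_j+H_j^{\rm rear}$ and $H_j^{\rm rear}$ comes from the derivatives of $\zeta$. The rear slab has mass $o(1)$, so Eq. (10) gives $\langle H_j^{\rm rear}\rangle\le C'+o(1)\langle\dot z_j^2\rangle$.

As $z_j$ is bounded, integration by parts gives

$$|\langle\ddot z_j\rangle|\le C',\qquad\langle\dot z_j^2\rangle\le C'\big(1+\langle|\ddot z_j|\rangle\big).$$

Divide Eq. (16) by $\partial_z\Phi_j$ and average. This yields $\langle K_j+|\ddot z_j|\rangle\le C'+C\langle|H_j|\rangle$. By Eq. (7), $\langle N_j\rangle\le C\eta^{2/D}\langle K_j+\delta^{-3}m_j\rangle$. For small $\eta$ we can absorb the terms in $K_j$ and $\ddot z_j$ and obtain

$$\limsup_{k\to\infty}\,\langle K_j+|\ddot z_j|+\delta^{-3}m_j\rangle\le C'+CX^*_\delta,\qquad X^*_\delta=X_{\delta/4}+X_{\delta/2}+X_\delta+X_{2\delta}.\tag{17}$$

Here we used that, in the limit, the mass of the $j$th slab lies in the part of the cone where $\delta/4\le e_0\cdot y\le4\delta$.

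We now bound $X_\delta$ by a small multiple of the left-hand side of Eq. (17). Fix $\epsilon$, take $\eta\le\min(\epsilon,\eta_1/2)$, and consider a window $W\subset I$ of length $\delta^2$. If $\delta\int_W|\ddot Z|>1/100$, then simply

$$\delta^{-3}\int_W\!\int_{T_\delta}\rho_k\le2\eta/\delta\le200\,\epsilon\int_W|\ddot Z| .$$

Otherwise a tangent line $Z_W(t)$ of $Z$ satisfies $|Z_W-Z|\le\delta/100$ and $|\dot Z_W-\dot Z|\le1/(100\delta)$ on $W$. The set $Z_W+\delta\Omega$ contains $T_\delta$. It lies in $|e_j\cdot x-z_j|\le0.76\,\delta$ for every $j$, and there $f_\delta\ge1/(C\delta)$. The set $Z_W+\delta\Omega_0$ stays at distance at least $\delta/2$ from the cone, so its mass is $o(1)$, uniformly in $W$ and $t$.

Apply (E) to the Galilean transform of $u_k$ that follows $Z_W$, rescaled by $\delta$. We get

$$\delta^{-3}\int_W\!\int_{T_\delta}\rho_k\le C\epsilon\sum_j\int_W(K_j+\delta^{-3}m_j)+o(1).$$

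Cover the superlevel intervals of $\theta$ by such windows, with overlap at most two, and use Eq. (17). The result is

$$X_\delta\le C'+C\epsilon X^*_\delta .\tag{18}$$

Choose $\epsilon$ so that $C\epsilon\le1/512$. For $\lambda>0$ the quantity

$$Y=\sup_{\delta\le2\delta_0}\min(1,\delta^3/\lambda^3)\,X_\delta$$

is finite, since $X_\delta\le M\delta^{-3}$. The weight changes by a factor of at most $64$ between $\delta$ and the scales in $X^*_\delta$, so Eq. (18) gives $Y\le C'+Y/2$. Letting $\lambda\to0$, we conclude that $X_\delta\le C'$.

Eq. (17) now bounds $\int_{I'}|\ddot Z|$, and hence $\sup_{I'}|\dot Z|$, uniformly in $\delta$ for large $k$. So $\xi$ is Lipschitz on $I'$, and

$$\int_{I'}\!\int_{T_\delta}\big(|\nabla u|^2+\delta^{-2}|u|^2\big)\le C'\delta .\tag{19}$$

Let $\chi_\delta$ be a smooth cutoff that removes the ball of radius $\delta$ about $\xi(t)$. Summing Eq. (19) over dyadic scales shows that $\chi_\delta u$ converges to $u$ in $L^2_tH^1_x$ near the curve. By the Gagliardo-Nirenberg inequality, $u\in L^p$ there. The cutoff error in the equation,

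$$2\nabla\chi_\delta\cdot\nabla u+(\Delta\chi_\delta+i\partial_t\chi_\delta)u,$$

is $O(\delta^{(D-1)/2})$ in $L^1_{t,x}$. Thus Eq. (5) holds across the curve, and (F) is proved.

It follows that $\mathcal R_{t_0}$ is empty. Suppose it is not, and keep only those curves with $\xi_\nu(t_0)\in\mathcal R_{t_0}$. By (D) and the closedness of $\mathcal R$, this family is nonempty and its convex hull contains $\mathcal R_t$ for $t$ near $t_0$. Let $\xi(t_0)$ be a vertex of the hull at time $t_0$. For suitable $e_0$ and $\ell$, the hull lies in $\xi(t)+\Gamma$ for $t$ near $t_0$. By (F), $u$ is regular across $\xi$. We may therefore omit this curve from $\mathcal Z$ and apply (D) again. This places $\xi(t_0)$ in the convex hull of the other points, which is impossible for a vertex.

Thus, for a dense set of times, $\mu_t$ is a finite sum of atoms of mass at least $\epsilon_0$. This property is preserved under weak limits, so it holds for all $t\in(0,1)$.

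It remains to show that these atoms stay at the origin. We may assume $\mu_t\ne0$. Fix $e$, and let $h(t)$ be the largest value of $e\cdot x$ on the support of $\mu_t$. It is continuous, because the atoms have mass at least $\epsilon_0$. By Eq. (11) with $z_*=0$,

$$\epsilon_0\,h_+(t)\le C\delta^{-3}t(1-t)+C\delta\qquad\text{for every }\delta>0,$$

so $h_+$ tends to zero at both ends of $(0,1)$.

Suppose $h(1/2)>0$. Then $h(t)-h(1/2)\,t(1-t)$ has an interior maximum at some time $t_1$. Hence $h\le\gamma$ for a strictly concave $\gamma$ with $\gamma(t_1)=h(t_1)$. Choose a closed slab $|e\cdot x-z|\le\delta$ that contains no atom of $\mu_{t_1}$ and separates the atoms with $e\cdot x=h(t_1)$ from all the others. It stays empty for $t$ near $t_1$.

By Eq. (10), $e\cdot\nabla u_k$ is bounded in $L^2$ inside this slab, while $u_k\to0$ there. The flux through it therefore vanishes in the limit, and the mass $m_+$ beyond it is constant. By Eq. (9) with $\eta\to0$, the function $\int(e\cdot x-z)_+\,d\mu_t$ is convex near $t_1$. Yet it is at most the strictly concave function $m_+(\gamma(t)-z)$, with equality at $t_1$. This is a contradiction.

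So $h(1/2)\le0$ for every $e$, and $\mu_{1/2}$ is supported at the origin. This proves (∗) and the Theorem.

We still have to prove consequence (iii). Displacing a solution of Eq. (1) along a classical orbit of the trap is a symmetry. We use it to put the centre of mass at rest at the origin, which does not increase $E_{NLS}$. Since $U$ is bounded, the collapse point is then the origin.

We claim that $U(t)\to0$. By the lens transformation and scaling it suffices to consider Eq. (5) on $[0,1)$, with collapse at $t=1$. Let $A_R=\int g_R(e\cdot x)\rho$. Fix a large $R_0$, sum Eq. (8) as in the derivation of Eq. (13), and integrate once more in time. Since $A_{R_0}$ is bounded, we obtain

$$\int_0^1(1-t)\int_{e\cdot x>2R_0}|e\cdot\nabla u|^2\,dx\,dt<\infty .$$

For $R\ge2R_0$, Eq. (6) gives

$$\sup_tA_R(t)\le A_R(0)+|A_R'(0)|+C\int_0^1(1-t)\int_{e\cdot x>R}|e\cdot\nabla u|^2\,dx\,dt+\frac{C}{R^2}.$$

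The right-hand side tends to zero as $R\to\infty$. Weak convergence to $\mathcal N\delta(x)$ therefore implies $U(T)=0$.

Consequently $\mathcal I=U'(T)^2$. If this were positive, Eq. (4) would fail as $t_2\to T$. So $U$ has a double zero at $T$, and Eq. (2) takes the stated form. Negative $E_{NLS}$ would force $\mathcal I>0$, so it is excluded.

The hypothesis on $\mathcal I$ cannot be dropped. For $\mathcal I=0$, the lens transform of any stationary state of Eq. (5) is an exact self-similar solution that collapses to $\mathcal N\delta(x)$ [5,9]. In the plane, the multi-peak solutions of Martel and Raphaël [13] give total collapse that is not exactly self-similar. For $\mathcal I<0$, Eq. (4) follows algebraically from Eq. (2), with $c=|\mathcal I|/4$. Thus an inequality of the form (4) holds for every solution off the hypersurface $\mathcal I=0$.

Some of our tools have close precedents. Besides the device from Refs. [8,10] used in (A), Ref. [8] contains an almost-concavity argument related to (B). Kwak and Kwon [7] use the pseudo-conformal map and the Ionescu-Kenig theory to exclude compact self-similar solutions. Those solutions have finite space-time norms on compact time intervals, whereas our limits contain moving singularities. The convex-hull property (D) and the removal of a vertex in (F) are what deal with these singularities.

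The result has two limitations. The constant $c$ comes from compactness and is not explicit. The case $D=1$, $n=2$ remains open, because on a line there is no room for the empty region $\Omega_0$ beside the cone.

In summary, for $Dn=2$ and $D\ge2$, at any particle number and without symmetry, the variance never reaches a simple zero, and the margin is uniform in the data. The $\delta$-function collapse proposed as typical in Ref. [5] can occur only when the discriminant vanishes in the centre-of-mass frame. In particular, a condensate with $E_{NLS}<0$ always collapses before the virial time and never delivers all its atoms to one point.
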